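\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eqdef}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Minimizing Inefficiency Truthfully}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how inefficient a truthful mechanism for allocating objects without money must be. We measure inefficiency by the per-capita welfare loss axiomatized by Gonczarowski and Segev, under which every ordinal mechanism, including Random Serial Dictatorship, can lose $1/2$. For markets with more individuals than objects, we construct a dominant-strategy truthful, envy-free, polynomial-time mechanism that never loses more than $0.277$, and never more than $c/(4c-1)$ if each object comes in at least $c$ copies. No truthful mechanism can guarantee less than $1/4$, so ours is nearly optimal, and is asymptotically optimal in $c$. It is a pseudo-market with random capacities, whose distribution makes the market clear exactly. A second truthful mechanism always outputs a perfect matching, and attains $0.277$ in all large markets when utilities are normalized by their range.
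\end{abstract}

\section{Introduction}

How much efficiency must society give up in order to allocate objects truthfully when money cannot change hands? The pseudo-market of \citet{HZ} is fair and ex-ante efficient, but it can be manipulated. Random Serial Dictatorship (RSD) cannot be manipulated, but it ignores how strongly individuals feel. \citet{Zhou} proved that no symmetric mechanism is both truthful and ex-ante efficient. His theorem does not say how large the unavoidable loss is, or whether a truthful mechanism can do much better than RSD.

\citet{GS} supply a scale on which to answer these questions. They axiomatize a cardinal measure of social inefficiency, the \emph{Frontier-normalized Loss in Average Welfare (FLAW)}, and evaluate a mechanism by its worst-case, or \emph{robust}, FLAW. They show that the robust FLAW of RSD is at most $\ln2$, and that the robust FLAW of every ordinal mechanism is at least $1/2$.\footnote{\citet{BCK} prove that under RSD, in expectation, a $1/2-o(1)$ fraction of the individuals do at least as well as in any given matching. It follows that RSD loses at most $1/2+o(1)$. Mechanisms that use only rankings therefore leave essentially no room for improvement.} A mechanism may, however, ask for von Neumann--Morgenstern (vNM) preferences over lotteries. The difficulty is then to elicit them, since each individual would like to claim that she needs the contested objects most. To our knowledge, no truthful mechanism was known to guarantee a loss below $1/2$. The known impossibility bound is $1/4$ \citep{ASZ}.

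In this paper we show that the best truthful guarantee lies at, or very near, the lower end of this range. Our main setting has more individuals than objects, as in oversubscribed public housing. In Section~\ref{sec:market} we construct the \emph{Random-Slot Market}. It is exactly truthful and exactly envy-free in every finite market, and its robust FLAW is less than $0.277$. If each object comes in at least $c$ copies, its robust FLAW is at most $c/(4c-1)$, however many different objects there are. In Section~\ref{sec:lower} we show that for every $c$, truthful mechanisms cannot go below $1/4$ and ordinal mechanisms cannot go below $1/2$. As $c$ grows, the optimal robust FLAW of a truthful mechanism thus converges to exactly $1/4$. Eliciting intensities of preference halves the worst-case inefficiency. Three ideas lie behind the construction.

\paragraph{Prices.} Give each individual one token, which she spends on a single object. At price $p\ge1$, the token buys a probability $1/p$ of receiving that object. After taking logarithms this is an assignment market with quasilinear utilities, so it can be run truthfully. This idea is due to \citet{CGG}, whose mechanism lets an object of price $p$ accept $\lfloor p\rfloor$ applicants. The rounding is costly. An object of price just below $2$ accepts one applicant, and half of it is thrown away.

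\paragraph{Random capacities.} We let an object of price $p$ accept a \emph{geometrically distributed} number of applicants, with mean $p$. This does not obviously respect supply, because the equilibrium price depends on the capacities that are drawn. Our central observation is an identity. For every preference profile, the probabilities that the market promises coincide, individual by individual, with those of a simple rule that gives each demanded object to exactly one of its applicants (Lemma~\ref{lem:clearing}).

\paragraph{Charging the loss to applicants.} If an object has price $p$, then the individual who would have received it in the optimal matching loses at most $1-1/p\le p/4$. The object has about $p$ applicants, and each individual applies only once. This explains the constant $1/4$. Accounting for the randomness of capacities gives $0.277$.

\medskip

The Random-Slot Market may leave undemanded objects unassigned. In Section~\ref{sec:perfect} we turn to the classical setting of $n$ individuals and $n$ objects, in which every object must be assigned. There we obtain the same constant for all large $n$, again with exact truthfulness. That result normalizes utilities by their full range, as is standard in computer science. The resulting loss equals FLAW whenever, for example, some object is ranked last by everyone. We do not determine the optimal FLAW guarantee over all problems in that setting. Section~\ref{sec:related} reviews related work, and Section~\ref{sec:discussion} lists what remains open.

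\section{Model}\label{sec:model}

There are $n$ individuals and a set $O$ of $m\ge1$ objects. An alternative is a matching, in which each individual receives at most one object and each object is assigned at most once. Each individual has vNM preferences over her own assignment.

A \emph{scarce problem} has $m<n$, and every individual strictly prefers every object to being unmatched. Ties between objects are allowed. We represent individual $i$'s preferences by utilities $v_{ij}\in(0,1]$, normalized so that being unmatched is worth $0$ and $\max_jv_{ij}=1$. A problem \emph{has capacity $c$} if $O$ can be partitioned into \emph{classes} of at least $c$ objects each, such that every individual is indifferent within each class. Every problem has capacity $1$.

A \emph{mechanism} maps reported preferences to a lottery over matchings. We write $x_{ij}$ for the probability that $i$ receives $j$, so that her utility is $v_i\cdot x_i$. A mechanism is \emph{truthful} if reporting her preferences maximizes each individual's expected utility, whatever the others report. It is \emph{envy-free} if $v_i\cdot x_i\ge v_i\cdot x_{i'}$ for all $i,i'$. It is \emph{ordinal} if it depends only on the rankings of the objects.

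FLAW rescales each utility function so that its minimum and maximum over the Pareto frontier are $0$ and $1$. It then measures the shortfall of average utility from its largest possible value \citep{GS}. In a scarce problem, this rescaling is the one we have already chosen.\footnote{Maximizing first $i$'s utility and then total utility gives a point on the frontier at which $i$ has utility $1$. Every matching that maximizes the total utility of the \emph{others} assigns all objects to them, since $m\le n-1$ and all objects are desirable. Such a matching is therefore on the frontier, and it gives $i$ utility $0$.} The FLAW of $x$ is therefore
\begin{equation}\label{eq:flaw}
\frac1n\left(\max_\sigma\sum_iv_{i\sigma(i)}-\sum_iv_i\cdot x_i\right),
\end{equation}
where $\sigma$ ranges over matchings and unmatched individuals contribute $0$. The \emph{robust FLAW} of a mechanism over a family of problems is the supremum of \eqref{eq:flaw} over that family, under truthful reports.

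\section{The Random-Slot Market}\label{sec:market}

In this section we define our main mechanism and prove its guarantees. Two proofs about assignment markets are deferred to Appendix~\ref{app:market}.

\subsection{Explicit Construction}

We define the mechanism for arbitrary \emph{weights} $w_{ij}\ge0$, since Section~\ref{sec:perfect} needs this generality. In a scarce problem the weights are the reported utilities. An individual whose weights are all zero is \emph{absent} and takes no part.

Each object $j$ has a sequence of \emph{slots} $1=b_{j,1}\ge b_{j,2}\ge\cdots>0$, and we set $b_{j,0}\eqdef1$. One can read $b_{j,k}$ as the largest probability of success at which $j$ accepts $k$ applicants. An \emph{application profile} $\alpha$ sends each present individual $i$ to an object $\alpha(i)$ with $w_{i\alpha(i)}>0$. Let $K_j(\alpha)$ be the number of applicants to $j$. The \emph{score} of $\alpha$ is
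\[
S(\alpha)\eqdef\sum_i\ln w_{i\alpha(i)}+\sum_jB_j\bigl(K_j(\alpha)\bigr),
\qquad\text{where}\quad B_j(k)\eqdef\sum_{l=1}^k\ln b_{j,l}.
\]
The \emph{best} profile in a set is the lexicographically first among those of maximum score.

Fix an object $j$. Let $f_j(k)$ be the maximum of $S(\alpha)-B_j(k)$ over profiles with exactly $k$ applicants to $j$, or $-\infty$ if there is no such profile. Let $A_j(k)$ be the set of applicants to $j$ in the best such profile. Neither $f_j$ nor $A_j$ depends on the slots of $j$.

\begin{lemma}\label{lem:exchange}
For all weights and slots, the following hold.
\begin{enumerate}
\item[(a)] The function $f_j$ is finite exactly on an interval of integers $[k_0,k_1]$, on which it is concave. Moreover, $A_j(k)\subset A_j(k+1)$ for $k_0\le k<k_1$.
\item[(b)] Adding a present individual to the market raises the number of applicants to one object by one in the best profile, and leaves the other numbers unchanged.
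\end{enumerate}
\end{lemma}

We can therefore list the potential applicants to $j$ as $i_1,\ldots,i_{k_1}$, so that $A_j(k)=\{i_1,\ldots,i_k\}$ for $k_0\le k\le k_1$. Their \emph{thresholds} are
\[
d_{j,k}\eqdef\exp\bigl(f_j(k-1)-f_j(k)\bigr)\qquad(k_0<k\le k_1),
\]
with $d_{j,k}\eqdef0$ for $k\le k_0$ and $d_{j,k}\eqdef\infty$ for $k>k_1$. The thresholds are nondecreasing in $k$. Informally, $d_{j,k}$ is the probability of success at which $j$ attracts its $k$th applicant.

\begin{definition}[Random-Slot Market]\label{def:rsm}\leavevmode
\begin{enumerate}
\item For each object $j$, draw independent uniform variables $U_{j,1},U_{j,2},\ldots$ on $(0,1)$. Set $b_{j,k}\eqdef\min\{U_{j,1},\ldots,U_{j,k-1}\}$ for $k\ge2$.
\item Find the best application profile $\alpha$, and write $K_j\eqdef K_j(\alpha)$.
\item Assign each object $j$ with $K\eqdef K_j\ge1$ as follows. If $d_{j,K}>b_{j,K+1}$, give it to its marginal applicant $i_K$. Otherwise, give it to a uniformly random one of its applicants.
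\end{enumerate}
\end{definition}

The output is always a matching, since each individual applies to only one object. Rescaling an individual's weights has no effect. Step~2 is a maximum-weight assignment of individuals to slots. Step~3 needs, for each $j$, only the best profile with $K_j-1$ applicants to $j$. The mechanism thus solves at most $m+1$ assignment problems, using polynomially many arithmetic operations and uniform draws.\footnote{Relabeling individuals and objects uniformly at random before breaking ties makes the mechanism anonymous and neutral, and preserves all of our guarantees.}

Let $\beta^*\approx0.2766$ be the unique positive solution of
\begin{equation}\label{eq:beta}
\sum_{r\ge1}\frac{\bigl((1-r\beta)^+\bigr)^{r+1}}{r(r+1)}=\beta .
\end{equation}
The left-hand side is nonincreasing in $\beta$. At $\beta=0.277$ it equals $0.723^2/2+0.446^3/6+0.169^4/12<0.2763$, so $\beta^*<0.277$.

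\begin{theorem}\label{thm:main}
The Random-Slot Market is truthful and envy-free. Its robust FLAW over all scarce problems is at most $\beta^*<0.277$. For every $c\ge1$, its robust FLAW over scarce problems with capacity $c$ is at most $c/(4c-1)$.
\end{theorem}

The mechanism does not need to know $c$.

\subsection{Proof of Theorem~\ref{thm:main}}

The proof has three steps. We first attach to each object a probability of success, which acts as the reciprocal of a price. We then show that Step~3 delivers exactly these probabilities. Finally, we bound them in terms of the number of applicants. When the object $j$ is fixed, we omit it from $b_{j,k}$, $d_{j,k}$ and $K_j$.

\subsubsection{Prices}

Since $K$ maximizes $f_j(k)+B_j(k)$, the applicants to $j$ are $A_j(K)$, and
\begin{equation}\label{eq:foc}
b_K\ge d_K\quad(\text{if }K\ge1),\qquad b_{K+1}\le d_{K+1}.
\end{equation}
In particular, $b_k>d_k$ implies $K\ge k$, and $b_k<d_k$ implies $K<k$. Define the \emph{success probability} of $j$ as
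\[
a_j\eqdef\min\{b_K,d_{K+1}\}\in(0,1].
\]
For $y\in(0,1)$, let $D(y)$ be the number of indices $k\ge1$ with $d_k\le y$. Then
\begin{equation}\label{eq:tail}
a_j>y\iff b_{D(y)}>y.
\end{equation}
Indeed, if $a_j>y$, then $d_{K+1}>y$, so $D(y)\le K$ and $b_{D(y)}\ge b_K>y$. Conversely, if $b_{D(y)}>y$, then $K\ge D(y)$, so $d_{K+1}>y$. Also $b_K>y$, either because $K=D(y)$ or because $b_K\ge d_K>y$.

Let $W$ be the maximum score, and let $W_{-i}$ be the maximum score when $i$ is absent. For a present individual $i$, set $\lambda_i\eqdef\exp(W-W_{-i})$. The next lemma is the familiar equivalence between pivot payments and minimal competitive prices \citep{Leonard}, in the form that we need.

\begin{lemma}\label{lem:prices}
For all weights and slots, and every present individual $i$, the following hold.
\begin{enumerate}
\item[(a)] $\lambda_i\ge w_{ij}a_j$ for every $j$, with equality for $j=\alpha(i)$.
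\item[(b)] There are numbers $a_j^{-i}\in(0,1]$, which do not depend on $w_i$, such that $\alpha(i)$ maximizes $w_{ij}a^{-i}_j$ over $j$, and $a^{-i}_{\alpha(i)}=a_{\alpha(i)}$.
\end{enumerate}
\end{lemma}

\subsubsection{Exact Market Clearing}

For a given draw of the slots, the promises $K_ja_j$ made at object $j$ may add up to more than one unit, or to less. In expectation, they are kept exactly.

\begin{lemma}\label{lem:clearing}
For all weights, every individual $i$, and every object $j$,
\[
\Pr[i\text{ receives }j]=\E\bigl[a_j\ind\{\alpha(i)=j\}\bigr].
\]
Consequently, $\E[K_ja_j]=\Pr[K_j\ge1]$.
\end{lemma}

\begin{proof}
Condition on the slots of all other objects. This fixes the list $i_1,i_2,\ldots$ and the thresholds. Individuals outside the list never apply to $j$.

If $d_1\ge1$, then $b_2<d_2$, so $K\le1$. A sole applicant then has $a_j=1$ and receives the object, as required. Assume therefore that $d_1<1$. Almost surely, $K\ge k$ if and only if $b_k>d_k$. If $d_k\ge1$, then $i_k$ almost surely does not apply. So fix $k$ with $d_k<1$. Write $t_l\eqdef\min\{d_l,1\}$, and recall that $\Pr[b_l>y]=(1-y)^{l-1}$ for $0\le y<1$.

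Individual $i_k$ receives $j$ through the first clause of Step~3 when $b_{k+1}<d_k<b_k$. This has probability $d_k(1-d_k)^{k-1}$. The second clause is used with $K=l$ when $d_l<b_{l+1}<d_{l+1}$, up to null events. In that case $i_k$ wins with probability $1/l$ if $l\ge k$. Hence
\begin{equation}\label{eq:win}
\Pr[i_k\text{ receives }j]=d_k(1-d_k)^{k-1}+\sum_{l\ge k}\frac{(1-t_l)^l-(1-t_{l+1})^l}{l}.
\end{equation}

On the other hand, $K\ge k$ implies $a_j\ge d_k$, and $a_j>d_k$ implies $K\ge k$. Using \eqref{eq:tail}, we obtain
\begin{align*}
\E\bigl[a_j\ind\{K\ge k\}\bigr]&=d_k\Pr[K\ge k]+\int_{d_k}^1\Pr[a_j>y]\,dy\\
&=d_k(1-d_k)^{k-1}+\sum_{l\ge k}\int_{t_l}^{t_{l+1}}(1-y)^{l-1}\,dy,
\end{align*}
which equals \eqref{eq:win}. Summing over individuals gives the last claim.
\end{proof}

\subsubsection{Bounding the Loss}

The next lemma says that a low success probability requires many applicants. We state it for a merged slot sequence, so that it also covers a class of identical objects.

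\begin{lemma}\label{lem:loss}
Fix the weights. Suppose that the slots of $j$ are independent of all other slots, and are obtained by merging $c$ independent sequences from Step~1 into one nonincreasing sequence. Then
\[
c\,\E[1-a_j]\le\beta\,\E[K_j]
\]
for $\beta=c/(4c-1)$. If $c=1$, this also holds for $\beta=\beta^*$.
\end{lemma}

\begin{proof}
Condition on all other slots, which fixes the thresholds, and again write $t_l\eqdef\min\{d_l,1\}$. We have $b_1=\cdots=b_c=1$. If $d_{c+1}\ge1$, then \eqref{eq:tail} gives $a_j=1$ and there is nothing to prove. Assume therefore that $d_{c+1}<1$, so that $K\ge c$.

For $y\in(0,1)$, let $\nu(y)$ be the number of indices $k\ge1$ with $b_k>y$. It is a sum of $c$ independent geometric variables with mean $1/y$, so
\[
P_r(y)\eqdef\Pr[\nu(y)=r]=\binom{r-1}{c-1}y^c(1-y)^{r-c}\qquad(r\ge c).
\]
By \eqref{eq:tail}, $a_j\le y$ if and only if $\nu(y)<D(y)$, that is, if and only if $d_{\nu(y)+1}\le y$. Hence
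\[
\E[1-a_j]=\int_0^1\Pr[a_j\le y]\,dy=\sum_{r\ge c}\int_{t_{r+1}}^1P_r(y)\,dy.
\]
For $r\ge c$ we have $\Pr[b_{r+1}\le y]=\Pr[\nu(y)\le r]=\Pr[\mathrm{Binomial}(r,y)\ge c]$. Differentiating shows that $b_{r+1}$ has density $rP_r(y)/y$. Therefore
\[
\E[K]=c+\sum_{r\ge c}\Pr[b_{r+1}>d_{r+1}]=c+\sum_{r\ge c}\int_{t_{r+1}}^1\frac ryP_r(y)\,dy.
\]
We subtract, and bound each integrand by its positive part. This eliminates the thresholds:
\[
c\,\E[1-a_j]-\beta\,\E[K]\le c\bigl(\Psi_c(\beta)-\beta\bigr),
\qquad
\Psi_c(\beta)\eqdef\int_0^1\E\left[\left(1-\frac{\beta\nu(y)}{cy}\right)^{\!+}\right]dy.
\]
It remains to show that $\Psi_c(\beta)\le\beta$ for the stated values of $\beta$.

For $c=1$, we have $\Psi_1(\beta)=\sum_{r\ge1}\int_0^1(y-r\beta)^+(1-y)^{r-1}dy$. This is the left-hand side of \eqref{eq:beta}, so $\Psi_1(\beta^*)=\beta^*$.

For general $c$, let $G$ be the average of $c$ independent exponential variables with mean $1$. A sum of $\nu(y)$ independent exponential variables with mean $y$ is distributed as $cG$, and its conditional mean given $\nu(y)$ is $y\nu(y)$. By Jensen's inequality,
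\[
\Psi_c(\beta)\le\E\int_0^1\left(1-\frac{\beta G}{y^2}\right)^{\!+}dy\le\E\Bigl[\bigl(1-\sqrt{\beta G}\bigr)^2\Bigr]=1-2\sqrt\beta\,\E\bigl[\sqrt G\bigr]+\beta.
\]
This is at most $\beta$ whenever $4\beta\,\E[\sqrt G]^2\ge1$. Now $\E[\sqrt G]^2=\Gamma(c+\frac12)^2/\bigl(c\,\Gamma(c)^2\bigr)$. The ratio $\Gamma(c+\frac12)^2/\bigl((c-\frac14)\Gamma(c)^2\bigr)$ tends to $1$, and it decreases in $c$ because $(c+\frac12)^2(c-\frac14)<c^2(c+\frac34)$. It is thus at least $1$. Hence $\E[\sqrt G]^2\ge(4c-1)/(4c)$, and $\beta=c/(4c-1)$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:prices}(b) and~\ref{lem:clearing}, whatever $i$ reports, her expected utility is $\E[v_{i\alpha(i)}a^{-i}_{\alpha(i)}]$. The numbers $a^{-i}_j$ do not depend on her report, and a truthful report makes $\alpha(i)$ maximize $v_{ij}a_j^{-i}$ for every draw of the slots. So the mechanism is truthful.

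Under truthful reports, her utility is $\E[\lambda_i]$. Her utility for the lottery of $i'$ is $\E[v_{i\alpha(i')}a_{\alpha(i')}]$, which is at most $\E[\lambda_i]$ by Lemma~\ref{lem:prices}(a). So the mechanism is envy-free.

For the first FLAW bound, let every object be a class by itself and let $\beta=\beta^*$. For the second, use the classes that witness capacity $c$ and let $\beta=c/(4c-1)$. For the analysis only, replace each class $J$ by a single object with the merged slot sequence. This changes neither $W$ nor $W_{-i}$, because the applicants to a class are best placed in its highest slots. Thus it does not change $\lambda_i$. Let $a_J$ and $K_J$ refer to the merged market. For $j\in J$, Lemma~\ref{lem:prices}(a) gives
\[
v_{ij}-\lambda_i\le v_{ij}(1-a_J)\le1-a_J.
\]
Any matching $\sigma$ assigns objects of class $J$ to at most $|J|$ individuals. By Lemma~\ref{lem:loss}, and since $c/(4c-1)$ decreases in $c$,
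\[
\sum_i\bigl(v_{i\sigma(i)}-\E[\lambda_i]\bigr)\le\sum_J|J|\,\E[1-a_J]\le\beta\sum_J\E[K_J]=\beta n.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now show that Theorem~\ref{thm:main} leaves little room for improvement, and that it cannot be approached using rankings alone. The two bounds below are versions, for scarce problems with capacities, of bounds of \citet{ASZ} and \citet{GS}, respectively.

\begin{theorem}\label{thm:lower}
Fix $c\ge1$. Over scarce problems with capacity $c$, every truthful mechanism has robust FLAW at least $1/4$, and every ordinal mechanism has robust FLAW at least $1/2$.
\end{theorem}

\begin{proof}
For the first bound, let $n$ be large and even, and let $\delta=n^{-1/2}$. There are $c$ \emph{prizes}, which everyone values at $1$, and $n/2$ \emph{ordinary} objects. Each individual is independently of kind $H$ or $L$ with equal probability. Kind $H$ values ordinary objects at $1$, and kind $L$ values them at $\delta$.

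Let $p_i^H$ and $q_i^H$ be the probabilities that $i$ receives a prize and an ordinary object, given that she is of kind $H$. Define $p_i^L$ and $q_i^L$ likewise. Truthfulness for kind $L$ gives $q_i^H\le q_i^L+p_i^L/\delta$. Feasibility gives $\sum_i(q_i^H+q_i^L)\le n$ and $\sum_ip_i^L\le2c$. Hence $\sum_iq_i^H\le n/2+c/\delta$, and expected total utility is at most
\[
c+\tfrac12\sum_iq_i^H+\tfrac{\delta n}{2}\le\tfrac n4+O(c\sqrt n).
\]
Giving the ordinary objects to individuals of kind $H$ yields expected total utility at least $n/2-\sqrt n$. So some realization has FLAW at least $1/4-O(c/\sqrt n)$.

For the second bound, take $k$ classes of $c$ objects each and $n=(k+1)c$ individuals, all of whom rank the classes in the order $1,\ldots,k$. Assign each cutoff $1,\ldots,k+1$ to $c$ individuals, uniformly at random. An individual values the classes up to her cutoff arbitrarily close to $1$, and the remaining classes arbitrarily close to $0$. In the limit, the optimal total utility is $kc$. The output of an ordinal mechanism is independent of the cutoffs, so an object of class $l$ contributes at most $(k-l+2)/(k+1)$ in expectation. Expected total utility is therefore at most $c(k/2+1)$. So some realization has FLAW at least $(k/2-1)/(k+1)$ in the limit, and this tends to $1/2$.
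\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:lower} place the optimal robust FLAW of a truthful mechanism, for capacity $c$, in the interval $\bigl[\frac14,\frac14+\frac1{16c-4}\bigr]$.

\section{Application to Perfect Matchings}\label{sec:perfect}

In this section we use the Random-Slot Market in the object allocation problems of \citet{GS}. Two proofs are deferred to Appendix~\ref{app:perfect}.

\subsection{Model and Guarantee}

A \emph{balanced problem} has $n$ individuals, $n$ objects, and no ties, and the outcome must be a perfect matching. We normalize $v_i$ to have minimum $0$ and maximum $1$ over the objects, and call \eqref{eq:flaw} the \emph{range loss}. This is the normalization of \citet{FFZ}, and it is the one through which \citet{GS} prove their bound for RSD. Range loss equals FLAW whenever each individual receives her least preferred object in some Pareto efficient matching. For example, this holds whenever some object is ranked last by everyone.

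\begin{theorem}\label{thm:perfect}
There is a truthful mechanism for balanced problems that always outputs a perfect matching, and whose range loss on every problem of size $n$ is at most $\beta^*+o(1)$ as $n\to\infty$. In particular, its range loss is below $0.277$ for all sufficiently large $n$.
\end{theorem}

The benchmarks are the same as before. The lower bound of $1/2-o(1)$ for ordinal mechanisms in \citet{GS} uses a common ranking, so it applies to range loss. The lower bound of $1/4-o(1)$ for truthful mechanisms also carries over.\footnote{In the first construction in the proof of Theorem~\ref{thm:lower}, take $c=1$ and add objects worth $0$ until there are $n$. Break ties according to one common ranking, moving each utility by at most $1/n$. The incentive inequality becomes $q_i^H\le q_i^L+(p_i^L+2/n)/\delta$, so all estimates change by $O(\sqrt n)$.}

The natural plan is to give each unsuccessful applicant a \emph{fallback} lottery over the undemanded objects. The obstacle is circularity. Fallbacks affect applications, applications determine which objects are undemanded, and an individual can therefore influence her own fallback and everyone else's. We break the circle by computing each individual's options from a forecast that ignores her report. This gives exact truthfulness. We then show that the different forecasts are close enough to be jointly feasible.

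\subsection{Explicit Construction}

Fix $\varepsilon\in(0,1/10)$. Set $L\eqdef\lceil\varepsilon n\rceil$, $T\eqdef\lceil4/\varepsilon^2\rceil$, and $\eta\eqdef\varepsilon^3/20$. We write $e_j$ for the lottery that gives $j$ with certainty. Throughout, $n$ is sufficiently large in terms of $\varepsilon$.

\paragraph{Step 1: Passive individuals.} Designate $L$ fixed individuals as \emph{passive}. Their reports are never used.

\paragraph{Step 2: A short dictatorship.} Order the other individuals uniformly at random, and draw $t$ uniformly from $\{0,\ldots,L-1\}$. The first $t$ individuals take, in turn, their favorite remaining object. Let $R$ be the set of remaining objects, let $m\eqdef|R|$, and let $M$ be the set of remaining non-passive individuals. Note that $|M|\le m$ and $m\ge n/2$.

For $i\in M$ and $j\in R$, let the \emph{shortfall} $z_{ij}$ be $\max_{k\in R}v_{ik}-v_{ij}$, rescaled so that its average over $j\in R$ is $1$. Among lotteries over $R$, individual $i$ prefers those with lower expected shortfall.

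\paragraph{Step 3: Fallbacks.} For $\pi\in\Delta(R)$ and $\tau\in[0,\eta]$, define the set of fallbacks
\[
Y(\pi,\tau)\eqdef\Bigl\{(1-\eta)y+\tfrac{\tau}{m}\ind+(\eta-\tau)e_k:\ y\in\Delta(R),\ y\le(1+\eta)\pi,\ k\in R\Bigr\}.
\]
Individual $i$'s best fallback uses her favorite $k\in R$. Its expected shortfall is $g_i(\pi)+\tau$, where
\[
g_i(\pi)\eqdef(1-\eta)\min\bigl\{z_i\cdot y:\ y\in\Delta(R),\ y\le(1+\eta)\pi\bigr\}.
\]

A \emph{type} of $i$ is either the symbol $\bot$, which means that she is absent, or a real number $\theta_i$, which gives her the weights $w_{ij}=(\theta_i-z_{ij})^+$. Her \emph{real} type will be $g_i(\pi)+\tau$, with $\tau$ uniform on $[0,\eta]$. Forecasts use a blurred version of it. Let $q_i(\pi)$ be the distribution that equals $\bot$ with probability $\eta$, and otherwise has density $\varphi(\theta_i-g_i(\pi))$, where
\[
\varphi(s)\eqdef\frac{\exp\bigl(-\mathrm{dist}(s,[0,\eta])/\eta^2\bigr)}{\eta+2\eta^2}.
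\]
As a measure, the distribution of the real type is at most $\frac{1+2\eta}{1-\eta}q_i(\pi)\le(1+4\eta)q_i(\pi)$.

\paragraph{Step 4: Forecasts.} Let $\pi_1$ be uniform on $R$. For $r=1,\ldots,T$, let $Q_r\eqdef\prod_{i\in M}q_i(\pi_r)$. Let $\ell_r(j)$ be the probability that $j$ has no applicant when the Random-Slot Market is run on $R$ with types drawn from $Q_r$. Set
\begin{equation}\label{eq:update}
\pi_{r+1}\eqdef\Bigl(1-\frac{\|\ell_r\|_1}{m}\Bigr)\pi_r+\frac{\ell_r}{m}.
\end{equation}
By induction, $\pi_r\in\Delta(R)$ and $\pi_r(j)\le r/m$. For each $i\in M$, define $\pi_r^{-i}$, $Q_r^{-i}$ and $\ell_r^{-i}$ by the same recursion with $M\setminus\{i\}$ in place of $M$.

\paragraph{Step 5: Choices.} For each $i\in M$ separately, draw $r$ uniformly from $\{1,\ldots,T\}$ and $\tau$ uniformly from $[0,\eta]$. Draw the others' types from $Q_r^{-i}$, and draw slots as in Definition~\ref{def:rsm}. These draws determine the numbers $a_j^{-i}$ of Lemma~\ref{lem:prices}. Select $i$'s favorite lottery in the menu
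\begin{equation}\label{eq:menu}
\bigl\{a_j^{-i}e_j+(1-a_j^{-i})y:\ j\in R,\ y\in Y(\pi_r^{-i},\tau)\bigr\}.
\end{equation}
With her best fallback, object $j$ yields expected shortfall $\theta_i-a_j^{-i}(\theta_i-z_{ij})$, where $\theta_i=g_i(\pi_r^{-i})+\tau$. This type is almost surely positive. By Lemma~\ref{lem:prices}(b), the object $\alpha(i)$ to which she applies when she joins the market with type $\theta_i$ is an optimal choice, and we select it. Its success probability is $a_{\alpha(i)}$.

\paragraph{Step 6: Completion.} For non-passive $i$, let $\tilde x_i$ be her lottery from Step~2 or Step~5, averaged over all of the randomness above. Her final lottery is $x_i\eqdef(1-\varepsilon)\tilde x_i+\frac\varepsilon n\ind$. The passive individuals share equally whatever remains of each object. We show below that the remainders are nonnegative. The resulting matrix is then doubly stochastic, and it is implemented by a lottery over perfect matchings using the Birkhoff--von Neumann theorem.

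\subsection{Proof of Theorem~\ref{thm:perfect}}

Fix the outcome of Step~2 and a round $r\le T$. Let $P_r^i$ be the distribution of the full type profile in $i$'s draw in Step~5. That is, she has her real type and the others' types follow $Q_r^{-i}$. The first lemma says that the single distribution $Q_r$ approximates all of these draws. It matters that the additive error is $o(1/n)$, since we will sum it over individuals for each object. All asymptotic terms are uniform over problems, for fixed $\varepsilon$.

\begin{lemma}\label{lem:stable}
For every $i\in M$ and every $[0,1]$-valued function $h$ of the types and the slots,
\begin{equation}\label{eq:transfer}
\E_{P_r^i}[h]\le(1+5\eta)\,\E_{Q_r}[h]+2n^{-2}.
\end{equation}
Moreover, $\sum_{i\in M}|\pi_r^{-i}(j)-\pi_r(j)|=o(1)$ for every $j\in R$.
\end{lemma}

Exact clearing under $Q_r$, together with the update \eqref{eq:update}, now shows that no object is overused by much.

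\begin{lemma}\label{lem:feasible}
For every object $j$, we have $\sum_i\tilde x_{ij}\le1+\varepsilon^2$, where the sum is over non-passive individuals.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
By Lemma~\ref{lem:feasible}, the non-passive individuals use at most $(1-\varepsilon)(1+\varepsilon^2)+\varepsilon(1-\varepsilon)=1-\varepsilon^3$ of each object. So Step~6 is well defined.

A passive individual's report has no effect. Every other individual receives, for each realization of the randomness, her favorite element of a set that does not depend on her report. This set is either the objects remaining at her turn in Step~2 or the menu \eqref{eq:menu}. Step~6 mixes the result with a fixed lottery. So the mechanism is truthful.

Let $\sigma$ be an optimal matching, and fix the outcome of Step~2 and the round $r$. Consider $i\in M$ with $j\eqdef\sigma(i)\in R$. In her draw, Lemma~\ref{lem:prices}(a) gives $a_{\alpha(i)}w_{i\alpha(i)}\ge a_j(\theta_i-z_{ij})$. Her lottery is thus at least as good as receiving $j$ with probability $a_j$ and her best fallback otherwise. Since $0\le v_i\le1$, its value is at least $v_{ij}-(1-a_j)$. Apply \eqref{eq:transfer} with $h=1-a_j$, and then Lemma~\ref{lem:loss} conditionally on the types. The total expected loss of all such individuals is at most
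\[
(1+5\eta)\sum_{j\in R}\E_{Q_r}[1-a_j]+\frac2n\le(1+5\eta)\beta^*n+\frac2n.
\]
There are at most $3L$ other individuals: those who are passive, those served in Step~2, and those whose object under $\sigma$ was taken in Step~2. Each loses at most $1$. The mixing in Step~6 costs each individual at most $\varepsilon$. The range loss is therefore at most $\beta^*+5\varepsilon$ for all sufficiently large $n$. Let $\varepsilon$ tend to $0$ slowly enough with $n$, and use RSD for the finitely many sizes not covered.
\end{proof}

\section{Related Work}\label{sec:related}

The closest mechanism to ours is the Strong Demand Matching mechanism of \citet{CGG}, which builds on the ascending auction of \citet{DGS}. In our notation it uses the deterministic slots $b_{j,k}=1/k$. It was designed for markets in which all competitive prices are high. The same paper introduces the Partial Allocation mechanism, and the idea that discarded shares can act as pivot payments for logarithmic utilities. We use both that idea and the restriction of each individual to one object. To our knowledge, the random slots, the clearing identity, and the rule in Step~3 of Definition~\ref{def:rsm} are new. Neither earlier mechanism breaks the barrier of $1/2$. With $n$ individuals and $n-1$ identical objects, Strong Demand Matching gives everyone probability $1/2$, and Partial Allocation with unit demands gives everyone a probability tending to $1/e$. Their FLAWs tend to $1/2$ and $1-1/e$. The Random-Slot Market assigns every object in this example, and its FLAW is zero.

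\citet{ACGH} turn Partial Allocation into a truthful mechanism for perfect matchings that approximates the Nash bargaining solution within a factor of $2^{O(\sqrt{\log n})}$. They pad allocations with uniform lotteries and let the remaining individuals absorb the rest. Steps~1 and~6 of our construction use the same device on a small scale. A sharp additive guarantee also requires the fallbacks to concentrate on undemanded objects, which is the purpose of our forecasts. Their analysis borrows from differential privacy, in particular the composition argument of \citet{DRV}. Privacy has been used to obtain approximate truthfulness \citep{MT} and to compute matchings \citep{HHRRW}. Here truthfulness is exact, and the stability of the forecasts serves to establish feasibility and to bound the loss.

\citet{FFZ} show that when welfare is compared by ratios, RSD is optimal among truthful mechanisms up to a constant factor. The worst ratio is $\Theta(\sqrt n)$, and it arises when optimal welfare is a vanishing fraction of $n$. \citet{ASZ} show that RSD obtains welfare at least $\mathrm{OPT}^2/(en)$, and that no truthful mechanism can guarantee more than $\mathrm{OPT}^2/n$. At $\mathrm{OPT}=n/2$, the latter is a per-capita loss of $1/4$. Our results show that under the additive measure, cardinal information is worth almost a factor of two, and that their impossibility bound is nearly attained at that point. Truthful ordinal alternatives to RSD remain an active subject \citep[e.g.,][]{BE}, but they are all subject to the bound of $1/2$.

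Other work relaxes incentives. \citet{AB} study truthfulness in the large-market limit. \citet{GTV} compute envy-free and approximately efficient assignments without requiring truthfulness. Theorem~\ref{thm:main} holds in dominant strategies at every market size.

\section{Discussion}\label{sec:discussion}

On the scale proposed by \citet{GS}, the barrier of $1/2$ comes from ignoring intensities of preference. Truthfulness by itself forces a loss of only about half as much, and a single randomized pseudo-market comes within $0.027$ of the best possible guarantee in scarce markets.

Three questions remain. First, the optimal constant at capacity $1$ lies between $1/4$ and $\beta^*$, and we do not know its value. Second, the Random-Slot Market is not ex-post efficient, while the mechanism of Theorem~\ref{thm:perfect} assigns every object but is not claimed to be envy-free or computationally efficient. A practical mechanism with the advantages of both would be valuable. Third, we do not know whether a truthful mechanism can have robust FLAW below $1/2$ over \emph{all} balanced problems. There, giving an individual an object worse than any she receives in an efficient matching can be arbitrarily costly, and our completion step may do so. An extension of Lemma~\ref{lem:clearing} to markets in which individuals buy lotteries over several objects could bear on all three questions.

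\appendix

\section{Proofs Omitted from Section~\ref{sec:market}}\label{app:market}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Given two profiles $\alpha$ and $\alpha'$, draw an arc from $\alpha(i)$ to $\alpha'(i)$ for every $i$ on whom they differ. Decompose the arcs into directed cycles and simple directed paths, which we call \emph{components}. We can do this so that each path starts at an object with more applicants under $\alpha$, and ends at an object with more applicants under $\alpha'$. The number of paths starting or ending at an object is then the difference between its two counts.

To \emph{swap} a component is to exchange the values of $\alpha$ and $\alpha'$ on its individuals. A swap preserves the sum of the weight terms in the two scores. It changes counts only at the endpoints of a path, where it moves the two counts toward each other. Since every $B_j$ is concave, a swap does not decrease the sum of the two scores. The same holds if the term of one object is omitted from the score.

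Now suppose that $\alpha$ and $\alpha'$ are the best profiles in two sets. Then no swap can keep each profile in its own set. If one did, both new profiles would also have maximum score. Considering the first individual in the component, one of the new profiles would lexicographically precede the profile it replaced, which is a contradiction.

For (a), take profiles attaining finite values $f_j(k)$ and $f_j(k')$, with $k'\ge k+2$. Swapping a path that ends at $j$ gives $f_j(k+1)+f_j(k'-1)\ge f_j(k)+f_j(k')$. This proves that the domain is an interval and that $f_j$ is concave. Next, take the best profiles with $k$ and $k+1$ applicants to $j$. Exactly one path ends at $j$, and none starts there. Swapping any other component would preserve both counts at $j$, so there is no other component. A simple path ending at $j$ has no arc leaving $j$. Hence $A_j(k)\subset A_j(k+1)$.

For (b), treat the absent individual as the only applicant to a fictitious object that contributes $0$ to the score. Exactly one path starts at this object, and it contains her arc. Any other component could be swapped, so there is none. The counts therefore differ only at the end of this path, and they differ there by one.
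\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
For (a), fix $j$. We may assume that $w_{ij}>0$. Let $f_j^{-i}$ be defined as $f_j$, but with $i$ absent. Adding $i$ as an applicant to $j$ shows that $f_j^{-i}(k)+\ln w_{ij}\le f_j(k+1)$. Equality holds if $i\in A_j(k+1)$, since we can then remove her from the best profile. Setting $H(k)\eqdef f_j(k+1)+B_j(k)$, we obtain
\begin{equation}\label{eq:pivot}
W_{-i}+\ln w_{ij}\le\max_{k\ge0}H(k).
\end{equation}
On the interval where $H$ is finite, $H(k)-H(k-1)=\ln(b_k/d_{k+1})$. By \eqref{eq:foc}, this is nonnegative for $k\le K-1$ and nonpositive for $k\ge K+1$. The maximum is therefore attained at $K-1$ or at $K$, and at $K$ if $K=0$. We have
\[
H(K-1)=W-\ln b_K\quad(\text{if }K\ge1),\qquad H(K)=W-\ln d_{K+1}.
\]
So the maximum is at most $W-\ln a_j$, with equality if $K\ge1$. This gives $\lambda_i\ge w_{ij}a_j$. If $\alpha(i)=j$, then $i\in A_j(K)$. By Lemma~\ref{lem:exchange}, also $i\in A_j(K+1)$ whenever $H(K)$ is finite. Thus \eqref{eq:pivot} is an equality, and $\lambda_i=w_{ij}a_j$.

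For (b), let $W_{-i}^j$ be the maximum score when $i$ is replaced by an individual with weight $1$ for $j$ and weight $0$ for every other object. Set $a_j^{-i}\eqdef\exp(W^j_{-i}-W_{-i})$. This number does not depend on $w_i$, and it is at most $1$ because all slots are at most $1$. We have $W=\max_j(\ln w_{ij}+W_{-i}^j)$, and the maximum is attained at $\alpha(i)$. So $\alpha(i)$ maximizes $w_{ij}a_j^{-i}$, and the maximum value is $\lambda_i$. Comparing with (a) gives $a^{-i}_{\alpha(i)}=a_{\alpha(i)}$.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:perfect}}\label{app:perfect}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
All implied constants depend only on $\varepsilon$. In particular, they may depend on the number $T$ of rounds.

\emph{Fallback values are Lipschitz.} Let $\pi\in\Delta(R)$ have entries at most $T/m$, so that $\pi\cdot z_i\le T$. By linear programming duality,
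\[
\frac{g_i(\pi)}{1-\eta}=\max_{\rho\ge0}\Bigl\{\rho-(1+\eta)\sum_{j\in R}\pi(j)(\rho-z_{ij})^+\Bigr\}.
\]
The expression in braces vanishes at $\rho=0$ and is at most $(1+\eta)T-\eta\rho$. We may therefore restrict attention to $\rho\le2T/\eta$. It follows that $|g_i(\pi)-g_i(\pi')|\le(4T/\eta)\|\pi-\pi'\|_1$ for any two such distributions. Since $\ln\varphi$ is $\eta^{-2}$-Lipschitz, and the mass at $\bot$ is always $\eta$,
\begin{equation}\label{eq:ratio}
\left|\ln\frac{dq_i(\pi)}{dq_i(\pi')}\right|\le\frac{4T}{\eta^3}\|\pi-\pi'\|_1 .
\end{equation}

\emph{Forecasts are close.} We show by induction on $r\le T$ that
\begin{equation}\label{eq:close}
\|\pi_r^{-i}-\pi_r\|_1=O(1/n)\qquad\text{and}\qquad\|\ell_r^{-i}-\ell_r\|_1=O(1).
\end{equation}
The first bound is trivial for $r=1$. Suppose that it holds for $r$. By \eqref{eq:ratio}, for every individual $l$, the log-likelihood ratio of $q_l(\pi_r^{-i})$ and $q_l(\pi_r)$ is bounded in absolute value by some $\kappa=O(1/n)$. These two distributions can thus be coupled to differ with probability at most $\kappa$. Use the same slots in both markets. By Lemma~\ref{lem:exchange}(b), changing one individual's type changes the set of objects without applicants in at most two elements. Hence $\|\ell_r^{-i}-\ell_r\|_1\le2(n\kappa+1)=O(1)$. By \eqref{eq:update},
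\[
\|\pi_{r+1}^{-i}-\pi_{r+1}\|_1\le\|\pi_r^{-i}-\pi_r\|_1+\frac2m\|\ell_r^{-i}-\ell_r\|_1=O(1/n),
\]
which completes the induction.

\emph{Changing the measure.} Let $\Lambda$ be the log-likelihood ratio of $Q_r^{-i}$ with respect to the marginal of $Q_r$ on $M\setminus\{i\}$. Under $Q_r^{-i}$, it is a sum of at most $n$ independent terms in $[-\kappa,\kappa]$. The mean of each term is a relative entropy. It is at most the symmetrized relative entropy $\int(dq-dq')\ln(dq/dq')\le2\kappa^2$, where $q$ and $q'$ are the two type distributions concerned. So $\Lambda$ has mean $O(1/n)$, and Hoeffding's inequality gives $\Pr[\Lambda>n^{-1/4}]\le e^{-\Omega(\sqrt n)}\le n^{-2}$. Consequently, for every $[0,1]$-valued function $h$ of the others' types and the slots,
\begin{equation}\label{eq:others}
\E_{Q_r^{-i}}[h]\le e^{n^{-1/4}}\E_{Q_r}[h]+n^{-2}.
\end{equation}
The distribution of $i$'s own real type is at most $(1+4\eta)q_i(\pi_r^{-i})\le(1+4\eta)e^\kappa q_i(\pi_r)$. Combining this with \eqref{eq:others} proves \eqref{eq:transfer} for large $n$.

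\emph{Total influence on one object.} Fix $j\in R$. Let $\chi$ be the indicator that $j$ has no applicant, and let $\Delta_i\eqdef\E_{Q_r}[\chi\mid\theta_i=\bot]-\E_{Q_r}[\chi]$. Apply \eqref{eq:others} to $\chi$ and to $1-\chi$, with $i$ absent. This gives
\[
|\ell_r^{-i}(j)-\ell_r(j)|\le|\Delta_i|+O(n^{-1/4}).
\]
Under $Q_r$, the variables $(\ind\{\theta_i=\bot\}-\eta)/\sqrt{\eta(1-\eta)}$ are orthonormal. Their inner products with $\chi$ are $\Delta_i\sqrt{\eta/(1-\eta)}$. Bessel's inequality gives $\sum_i\Delta_i^2\le1/\eta$, so $\sum_i|\Delta_i|\le\sqrt{n/\eta}$. Hence $\sum_i|\ell_r^{-i}(j)-\ell_r(j)|=O(n^{3/4})$. By \eqref{eq:update},
\[
|\pi_{r+1}^{-i}(j)-\pi_{r+1}(j)|\le|\pi_r^{-i}(j)-\pi_r(j)|+\frac{\pi_r(j)}{m}\|\ell_r^{-i}-\ell_r\|_1+\frac{|\ell_r^{-i}(j)-\ell_r(j)|}{m}.
\]
We sum over $i$, using $\pi_r(j)\le T/m$ and \eqref{eq:close}. Induction on $r$ then gives $\sum_i|\pi_r^{-i}(j)-\pi_r(j)|=O(n^{-1/4})$.
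\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
Fix the outcome of Step~2. An object outside $R$ is used exactly once. Let $j\in R$, and fix a round $r$. By \eqref{eq:transfer} and Lemma~\ref{lem:clearing}, successful applications use a total amount of $j$ equal to
\[
\sum_{i\in M}\E_{P_r^i}\bigl[a_j\ind\{\alpha(i)=j\}\bigr]\le(1+5\eta)\bigl(1-\ell_r(j)\bigr)+\frac2n.
\]

Let $p_i$ be the probability that $i$ receives her fallback. Apply \eqref{eq:transfer} with $h=1-a_{\alpha(i)}$, setting $h=1$ if $i$ is absent. By Lemma~\ref{lem:clearing}, the expected number of successes under $Q_r$ is $m-\|\ell_r\|_1$. Since $|M|\le m$,
\[
\sum_{i\in M}p_i\le(1+5\eta)\|\ell_r\|_1+\frac2n.
\]
Individual $i$'s fallback puts probability at most $\pi_r^{-i}(j)+\eta/m$ on $j$, plus at most $\eta$ if $j$ is her favorite object in $R$. Let $F_j$ be the number of individuals in $M$ whose favorite object in $R$ is $j$. By the second part of Lemma~\ref{lem:stable}, fallbacks use a total amount of $j$ that is at most
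\[
(1+5\eta)\|\ell_r\|_1\pi_r(j)+\eta+\eta F_j+o(1).
\]
The update \eqref{eq:update} telescopes:
\[
\sum_{r=1}^T\|\ell_r\|_1\pi_r(j)=\sum_{r=1}^T\ell_r(j)+m\bigl(\pi_1(j)-\pi_{T+1}(j)\bigr)\le\sum_{r=1}^T\ell_r(j)+1.
\]
Averaging over $r$, the total use of $j$ is therefore at most $(1+5\eta)(1+1/T)+\eta+\eta F_j+o(1)$. This bound also holds for $j\notin R$, with $F_j\eqdef0$.

It remains to average over Step~2. Imagine continuing the dictatorship through all non-passive individuals. Given $t$ and the first $t$ individuals, the next one is uniform on $M$. Hence $\E[F_j\mid t]$ is at most $n$ times the probability that $j$ is taken at turn $t+1$ of this continued dictatorship. These probabilities sum to at most $1$ over $t$, so $\E[F_j]\le n/L\le1/\varepsilon$. By the choice of $T$ and $\eta$, for large $n$,
\[
\sum_i\tilde x_{ij}\le(1+5\eta)\Bigl(1+\frac1T\Bigr)+\eta+\frac\eta\varepsilon+o(1)\le1+\varepsilon^2.\qedhere
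\]
\end{proof}

\end{document}
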